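\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\newtheorem*{pwthm}{Parallel Wall Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\W}{\mathcal W}

\begin{document}

\title{Parallel walls and biautomaticity in CAT(0) Coxeter cell complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove the Parallel Wall Theorem for all CAT(0) Coxeter cell complexes. We deduce that every group acting geometrically on such a complex is automatic. It is biautomatic if each wall is fixed by a reflection, is orthogonal to the walls it meets, or is Gromov hyperbolic. This covers Coxeter groups, cocompactly cubulated groups, and all complexes of dimension~$2$.
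\end{abstract}

\section{Introduction}

The Davis complex of a Coxeter group and a CAT(0) cube complex are built from the same kind of pieces, the Coxeter cells. Both are cut into half-spaces by convex walls, and in both cases the walls lead to a biautomatic structure. This is due to Osajda--Przytycki \cite{OP} for Coxeter groups, and to Niblo--Reeves \cite{NR} and \'Swi\k{a}tkowski \cite{Sw} for cube complexes. A general CAT(0) Coxeter cell complex still has walls, but it has no reflections and no root system, and its links may vary from vertex to vertex.

We call a wall a \emph{mirror} if some automorphism of the complex fixes it pointwise and exchanges its half-spaces. We call it \emph{right} if all the $2$-cells that it meets are squares.

\begin{mainthm}
Let $G$ be a group acting geometrically on a $\mathrm{CAT}(0)$ Coxeter cell complex $X$. Then $G$ is automatic. If each wall of $X$ is a mirror, is right, or is Gromov hyperbolic, then $G$ is biautomatic.
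\end{mainthm}

The three kinds of walls may occur together. In a Davis complex all walls are mirrors, so we recover the main theorem of \cite{OP}. In a cube complex all walls are right. The main ingredient of the proof holds with no group action, and even without local finiteness.

\begin{pwthm}
For all $D,M$ there is a constant $Q$ with the following property. Let $X$ be a $\mathrm{CAT}(0)$ Coxeter cell complex of dimension $\leq D$ whose $2$-cells have at most $2M$ sides. If no wall separates a vertex $x$ from a wall $H$, then some edge-path of length $\leq Q$ starting at $x$ crosses $H$.
\end{pwthm}

For Davis complexes this is the theorem of Brink--Howlett \cite{BrH}, which completed the proof that Coxeter groups are automatic. Kristof-Tessier proved it in dimension $2$ \cite{KT25}. In \cite{KT26} he proved it in all dimensions under two hypotheses, and recorded the general case as open. The first hypothesis is \emph{bipodality} (see Example~\ref{ex:strip}), which for Davis complexes is \cite[Lem~3.2]{OP}. The second is a bound on the number of pairwise intersecting walls.

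Under the same two hypotheses, Kristof-Tessier--Przytycki \cite[Cor~2.15]{KTP} proved biautomaticity. They verified both for the blowups of Coxeter groups of Davis--Januszkiewicz--Scott \cite{DJS}. The Main Theorem also applies to these groups. Indeed, the walls of the blown-up types are right \cite[Lem~4.3]{KTP}. The remaining walls are mirrors, since by the relations in \cite[Def~3.7]{KTP} the conjugate of a generator that flips one edge dual to such a wall flips all of them.

\begin{maincor}
A group acting geometrically on a $\mathrm{CAT}(0)$ Coxeter cell complex $X$ is biautomatic if $X$ has dimension $2$, or if $X$ is bipodal.
\end{maincor}

In dimension $2$ the walls are trees, so the first case follows from the Main Theorem. It covers all CAT(0) $2$-complexes of regular polygons with even numbers of sides. These need not be bipodal. For $2$-dimensional Coxeter groups, biautomaticity goes back to \cite{MOP}. The second case removes one of the two hypotheses of \cite[Cor~2.15]{KTP}. By \cite[Thm~1.2 and Lem~2.13]{KTP}, a group acting geometrically on a bipodal $X$ is biautomatic provided that for each vertex $x$ only finitely many walls are not separated from $x$ by another wall. The Parallel Wall Theorem shows that this always holds.

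We do not know whether the hypothesis on walls can be dropped from the Main Theorem. It is used only in Proposition~\ref{prop:target}.

Our paths are obtained by iterating a projection, as in \cite{OP}. The voracious projection used there relies on bipodality, so we use the gates of cone types instead. For Coxeter groups these gates were found by Parkinson--Yau \cite{PaY} and studied by Przytycki--Yau \cite{PrY}, and Dos Santos \cite{DS} showed that they yield a biautomatic structure.

\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:prelim} collects the properties of walls and defines the projection, whose existence is proved in Section~\ref{sec:well}. In Section~\ref{sec:angles} we estimate the angles of polygons formed by walls. In Section~\ref{sec:bound} we use this to prove the Parallel Wall Theorem and to bound the projection. Section~\ref{sec:fellow} treats the fellow traveller property. In Section~\ref{sec:regular} we prove regularity and complete the proof of the Main Theorem.

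\section{Preliminaries}
\label{sec:prelim}

Let $G$ be a group with a finite symmetric generating set $S$ and word metric $d_S$. For a word $v$ over $S$, let $v(i)\in G$ be represented by the prefix of $v$ of length $i$, or by $v$ itself if $v$ is shorter. Consider the following conditions on a regular language $\mathcal L$ over $S$ and a constant $K$.
\begin{enumerate}[(i)]
\item Each $g\in G$ is represented by a finite nonempty set of words of $\mathcal L$.
\item If $v,v'\in\mathcal L$ represent $g,gs$ with $s\in S$, then $d_S(v(i),v'(i))\leq K$ for all $i$.
\item If $v,v'\in\mathcal L$ represent $g,sg$ with $s\in S$, then $d_S(sv(i),v'(i))\leq K$ for all $i$.
\end{enumerate}
The group $G$ is \emph{automatic} if (i) and (ii) hold for some $S,\mathcal L,K$, and \emph{biautomatic} if all three conditions hold (see \cite{Ep} and \cite[\S2]{OP}).

A \emph{Coxeter cell} is the convex hull of the orbit, under a finite reflection group, of the point at distance $\frac12$ from the walls of a chamber. Its \emph{midcells} are the fixed point sets of the reflections. Throughout, $X$ is a \emph{$\mathrm{CAT}(0)$ Coxeter cell complex}: a polyhedral complex made of Coxeter cells of finitely many isometry types, whose piecewise Euclidean metric is CAT(0). It is complete. We fix $D$ and $M\geq 2$ as in the Parallel Wall Theorem. An action on $X$ by automorphisms is \emph{geometric} if it has finite cell stabilisers and finitely many orbits of cells. In that case $X$ is locally finite.

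We write $d$ for the edge-path metric on the vertex set $X^0$, and $[x,y]$ for the set of vertices on geodesic edge-paths from $x$ to $y$. The CAT(0) geodesic is denoted by $\overline{xy}$.

\subsection*{Walls}
Midcells assemble into \emph{walls}, and each edge is dual to one wall. We use the following standard facts (see \cite[Prop~2.7]{KTP} and \cite[Cor~2.12]{KT26}, and compare \cite[\S4]{HP}).
\begin{enumerate}[(W1)]
\item A wall $H$ is closed and convex, and meets each cell in at most one midcell. Its open $\frac12$-neighbourhood is isometric to $H\times(-\frac12,\frac12)$. Its complement has two components, the \emph{half-spaces}, and they are convex.
\item For vertices $x,y$, the distance $d(x,y)$ is the size of the set $\W(x,y)$ of walls separating them.
\end{enumerate}
Half-spaces are open, and $h^*$ denotes the half-space opposite to $h$. By (W2), the set $h\cap X^0$ is \emph{convex}, meaning that with any $x,y$ it contains $[x,y]$. We write $y\preceq_x y'$ if $y\in[x,y']$, or equivalently if $\W(x,y)\subseteq\W(x,y')$.

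Let $z$ be an interior point of a cell $\sigma$. A small ball around $z$ is isometric to a ball in the tangent cone $E_z\times L_z$, where $E_z$ is the space of vectors parallel to $\sigma$ and $L_z$ is the cone on the link of $\sigma$. A reflection of a larger cell that fixes $z$ preserves $\sigma$, and so belongs to the reflection group of $\sigma$. Thus each wall through $z$ corresponds to the product of $L_z$ with a hyperplane of $E_z$. Its half-spaces $h$ have inner unit normals $n(h)\in E_z$. For $y\in X$, let $\xi_z(y)$ be the $E_z$-component of the unit tangent vector of $\overline{zy}$ at $z$, with $\xi_z(z)=0$.

By (W1), a geodesic that starts inside a wall stays in it, and one that leaves it does not return. This gives the following.
\begin{enumerate}[(W1)]
\setcounter{enumi}{2}
\item If the wall of $h$ passes through $z$, then $y$ lies in $h$, in the wall, or in $h^*$ according to whether $\langle\xi_z(y),n(h)\rangle$ is positive, zero, or negative.
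\end{enumerate}

If the walls of $h$ and $h'$ intersect, then $\langle n(h),n(h')\rangle$ is locally constant, hence constant, on their intersection. We denote it by $\langle h,h'\rangle$, and define the angle $\angle(h,h')$ by $\cos\angle(h,h')=-\langle h,h'\rangle$.

Let $H,H'$ be distinct intersecting walls, and let $z$ be a point of their \emph{axis} $H\cap H'$. Their \emph{pencil} consists of the walls through $z$ whose normals lie in the plane $\Pi\subseteq E_z$ spanned by the normals of $H,H'$. Linear dependence of normals is detected by inner products. Hence each wall of the pencil meets the axis in a subset that is both open and closed, and so contains the axis. In particular, the pencil does not depend on $z$, and is determined by any two of its walls.

The reflections in a pencil generate a rank $2$ parabolic subgroup of the reflection group of $\sigma$. So its walls appear in $\Pi$ as $m\leq M$ lines, \emph{equally spaced} at angles $\pi/m$. By (W3), the position of $y\in X$ with respect to these walls is that of the projection of $\xi_z(y)$ to $\Pi$. We call this the \emph{planar picture} of the pencil. In polar coordinates on $\Pi$, we describe half-spaces by intervals of arguments.

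In particular, given a $2$-cell $P$, each vertex $x$ lies on the same sides of the walls meeting $P$ as a unique vertex of $P$, the \emph{gate} of $x$ in $P$. By (W2), the gate lies in $[x,w]$ for all vertices $w$ of $P$. Adjacent vertices have equal or adjacent gates.

The next lemma is Genevois's cycle condition \cite{Ge}. The argument is taken from \cite[Lem~2.12 and~2.13]{KTP}.

\begin{lemma}
\label{lem:cycle}
If a vertex $c$ has distinct neighbours $c',c''\in[x,c]$, then $c',c,c''$ lie in a $2$-cell in which the gate of $x$ is opposite to $c$.
\end{lemma}

\begin{proof}
Let $H',H''$ be the walls dual to $cc',cc''$. The vertices $c,c',c'',x$ lie in four different intersections of their half-spaces, so $H'$ meets $H''$.

Suppose that the two edges lie in no common cell. In the link of $c$ their open stars are then disjoint. These stars contain the open balls of radius $\pi/2$, so the union of the two edges is a CAT(0) geodesic. The midpoints of the edges and a point of $H'\cap H''$ then span a triangle with two right angles, which is impossible.

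Since Coxeter cells are simple polytopes, the two edges lie in a $2$-cell. The gate of $x$ is separated from $c$ by both $H'$ and $H''$, so it is opposite to $c$.
\end{proof}

\begin{example}
\label{ex:strip}
The complex $X$ is \emph{bipodal} \cite{KT26} if the following holds whenever a vertex $x$ lies in a sector between consecutive walls $H,H'$ of a pencil. If some wall separates $x$ from $H$, then each wall of the pencil other than $H'$ is separated from $x$ by a wall.

This can fail. Cut the strip $|s|<1$ of the $(s,t)$-plane by the lines $s=0$, $t=k$ and $s\pm t=k$, for $k\in\mathbb Z$. The dual complex $X$ is a contractible subcomplex of the Davis complex of type $\widetilde C_2$, so it is CAT(0). Let $x$ be dual to the triangle with corners $(\frac12,\frac12),(1,0),(1,1)$. It lies between the walls $t=0$ and $t=s$, and the wall $s+t=1$ separates it from $t=0$. But nothing separates $x$ from the wall $s=0$, which meets all the other walls.
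\end{example}

\subsection*{The projection}
For vertices $x,y$, the \emph{cone type} of $y$ at $x$ is
$$T_x(y)=\{z\in X^0 : x\in[y,z]\}=\{z\in X^0:\W(x,y)\cap\W(x,z)=\emptyset\}.$$
It is an intersection of half-spaces containing $x$, so it is convex. If $x'\in[x,y]$, then $\W(x,y)=\W(x,x')\sqcup\W(x',y)$, and so
\begin{equation}
\label{eq:product}
T_x(y)=T_x(x')\cap T_{x'}(y).
\end{equation}

\begin{thm}
\label{thm:well}
For all $x,o\in X^0$, the set of vertices $y$ with $T_x(y)=T_x(o)$ has a least element with respect to $\preceq_x$.
\end{thm}

We denote this element by $p(x,o)$. It lies in $[x,o]$, and by Lemma~\ref{lem:source} it differs from $x$ unless $x=o$. Set $p^0(x,o)=x$ and $p^{k+1}(x,o)=p(p^k(x,o),o)$. A \emph{normal path} from $x$ to $o$ is a geodesic edge-path from $x$ to $o$ that passes through all the $p^k(x,o)$. The family of normal paths is invariant under the automorphisms of $X$.

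\section{The projection is well defined}
\label{sec:well}

For a cone type $T$, let $\partial T$ be the set of walls dual to the edges with exactly one endpoint in $T$.

\begin{lemma}
\label{lem:boundary}
Let $T=T_x(o)$.
\begin{enumerate}[(a)]
\item We have $\partial T\subseteq\W(x,o)$, and no wall separates $x$ from a wall of $\partial T$.
\item The set $T$ consists of the vertices not separated from $x$ by any wall of $\partial T$.
\item The set $K_T=\{y: T_x(y)=T\}$ is convex. A vertex $y\in[x,o]$ belongs to it if and only if $\partial T\subseteq\W(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be dual to an edge $zz'$ with $z\in T$ and $z'\notin T$. Then $\W(x,z')\cap\W(x,o)=\{H\}$. A wall separating $x$ from $H$ would also belong to this intersection. This proves (a).

If no wall of $\partial T$ separates $z$ from $x$, then a geodesic edge-path from $x$ to $z$ never leaves $T$. Together with (a), this proves (b).

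By (a) and (b), we have $T_x(y)=T$ if and only if $\W(x,y)$ contains $\partial T$ and contains no wall separating $x$ from a vertex of $T$. This describes $K_T$ as an intersection of half-spaces. For $y\in[x,o]$ the second condition is automatic.
\end{proof}

\begin{lemma}
\label{lem:middle}
Let $P$ be a $2$-cell in which the gate of $x$ is opposite to a vertex $c$. If a wall of $\partial T_x(c)$ meets $P$, then it is dual to one of the two edges of $P$ at $c$.
\end{lemma}

\begin{proof}
Let $b$ be the gate of $x$. All the walls meeting $P$ belong to $\W(x,c)$, so each $z\in T_x(c)$ has gate $b$. A neighbour of $z$ across a wall meeting $P$ thus has gate adjacent to $b$. The edges of $P$ at $b$ and at $c$ are dual to the same two walls.
\end{proof}

\begin{lemma}
\label{lem:least}
Let $x\in X^0$ and let $K\subseteq X^0$ be nonempty and convex. Suppose that $K$ contains all the vertices of a $2$-cell whenever it contains the vertex opposite to the gate of $x$ and its two neighbours in that cell. Then $K$ has a least element with respect to $\preceq_x$.
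\end{lemma}

\begin{proof}
Call an edge-path in $K$ \emph{descending} if the distance to $x$ decreases along it. We claim that all maximal descending paths from $c\in K$ end at the same vertex $e(c)$. We argue by induction on $d(x,c)$. If two such paths start with distinct edges $cc',cc''$, then Lemma~\ref{lem:cycle} and the hypothesis give descending paths from $c'$ and $c''$ to a common vertex. Thus $e(c')=e(c'')$, which proves the claim.

Of two adjacent vertices one is closer to $x$, so $e$ takes the same value on them. Since $K$ is connected, $e$ is constant. Its value is the least element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:well}]
Let $T=T_x(o)$. We apply Lemma~\ref{lem:least} to $K_T$. Let $P$ be a $2$-cell in which the vertex $c$ opposite to the gate of $x$ and its neighbours $c',c''$ lie in $K_T$. By Lemma~\ref{lem:boundary}(c), the walls dual to $cc'$ and $cc''$ are not in $\partial T$. By Lemma~\ref{lem:middle}, no wall of $\partial T$ meets $P$. Using Lemma~\ref{lem:boundary}(c) again, all the vertices of $P$ lie in $K_T$.
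\end{proof}

\begin{lemma}
\label{lem:source}
Let $x'\in[x,o]$. Then $p(x,o)\preceq_x p(x',o)$. If $x'$ is adjacent to $x$, then also $x'\preceq_x p(x,o)$.
\end{lemma}

\begin{proof}
By \eqref{eq:product}, the vertices $p(x',o)$ and $o$ have the same cone type at $x$, which gives the first assertion. If $x'$ is adjacent to $x$, then $x\in T_x(o)$ and $x'\notin T_x(o)$. So the wall dual to $xx'$ lies in $\partial T_x(o)\subseteq\W(x,p(x,o))$.
\end{proof}

\section{Polygons of walls}
\label{sec:angles}

An angle inequality for triangles of walls appears in \cite{KT26}. We will also need one for quadrilaterals, and one inside an intersection of walls.

Let $Y$ be the intersection of finitely many walls, where the empty family gives $Y=X$. Suppose that the walls of $h,h'$ meet at a point of $Y$, and that $n(h),n(h')$ and the normals of the walls defining $Y$ are linearly independent. Project $n(h),n(h')$ to the orthogonal complement of the latter normals. The projections span a plane, in which $h\cap h'$ appears as a sector. We denote its angle by $\angle_Y(h,h')\in(0,\pi)$. It depends only on the inner products of the normals involved, and $\angle_X=\angle$.

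\begin{lemma}
\label{lem:polygon}
Let $n\in\{3,4\}$, and let $h_i$ be half-spaces with walls $H_i$, indexed modulo $n$. Suppose that for each $i$ the set $Z_i=Y\cap H_i\cap H_{i+1}$ is nonempty and contained in $h_{i-1}\cap h_{i+2}$, and that $\theta_i=\angle_Y(h_i,h_{i+1})$ is defined. Then $\sum\theta_i\leq(n-2)\pi$.
\end{lemma}

\begin{proof}
The sets $Z_i$ are closed, convex and pairwise disjoint. Let $\varepsilon>0$. We apply Ekeland's variational principle \cite{Ek} to the perimeter function on the complete space $\prod Z_i$. It gives points $z_i\in Z_i$ such that moving one $z_i$ within $Z_i$ by a distance $r$ shortens the geodesic polygon $z_1\cdots z_n$ by at most $\varepsilon r$.

Fix $i$. The tangent cone of $Y$ at $z_i$ is $\mathbb R^2\times L$, where $L$ is the tangent cone of $Z_i$. For $t,t'\in L$, write $\langle t,t'\rangle=|t||t'|\cos\angle(t,t')$. We have $z_{i-1}\in H_i\cap h_{i+1}$ and $z_{i+1}\in H_{i+1}\cap h_i$. By (W3), the unit vectors pointing to these two points are $(ae,t)$ and $(a'e',t')$, where $0<a,a'\leq1$ and $e,e'\in\mathbb R^2$ are unit vectors at angle $\theta_i$.

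The first variation formula \cite[II.3.6]{BH} gives $\langle t,w\rangle+\langle t',w\rangle\leq\varepsilon|w|$ for all $w\in L$. Taking $w=t$ and $w=t'$ and adding, we get
$$|t|^2+|t'|^2+2\langle t,t'\rangle\leq2\varepsilon.$$
In particular, $(|t|-|t'|)^2\leq2\varepsilon$. Since $a^2+|t|^2=a'^2+|t'|^2=1$, it follows that $(a-a')^2\leq|a^2-a'^2|\leq2\sqrt{2\varepsilon}$. The angle $\varphi_i$ of the polygon at $z_i$ therefore satisfies
\begin{align*}
\cos\varphi_i=aa'\cos\theta_i+\langle t,t'\rangle
&\leq aa'(1+\cos\theta_i)-1+\tfrac12(a-a')^2+\varepsilon\\
&\leq\cos\theta_i+\sqrt{2\varepsilon}+\varepsilon.
\end{align*}
Since $X$ is CAT(0), we have $\sum\varphi_i\leq(n-2)\pi$. We conclude by letting $\varepsilon\to0$.
\end{proof}

\begin{cor}
\label{cor:parallel}
Let $h_1,h_2,h$ be half-spaces with distinct walls $H_1,H_2,H$. Suppose that $H_1\cap H$ is nonempty and contained in $h_2$, and that $H_2\cap H$ is nonempty and contained in $h_1$. If $\angle(h_1,h)+\angle(h_2,h)=\pi$, then $H_1$ and $H_2$ are disjoint.
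\end{cor}

\begin{proof}
Otherwise $H_1\cap H_2$ is a nonempty convex set disjoint from $H$. Replacing $h$ by $h^*$ preserves the hypothesis, so we can assume $H_1\cap H_2\subseteq h$. The three angles of $h_1,h_2,h$ then sum to more than $\pi$, contradicting Lemma~\ref{lem:polygon}.
\end{proof}

\begin{lemma}
\label{lem:chain}
For each $n$ there is $N=N(n,D,M)$ such that among any $N$ walls separating two points $x,y\in X$ there are $n$ pairwise disjoint ones.
\end{lemma}

\begin{proof}
For each of the walls $H_i$, let $h_i$ be its half-space containing $y$. The products $\langle h_i,h_j\rangle$ of intersecting walls take values in a finite set depending on $M$. By Ramsey's theorem, it suffices to rule out $D+1$ pairwise intersecting walls with all $\langle h_i,h_j\rangle$ equal to the same $c<1$.

If some of these walls have a common point, then their normals are independent. Indeed, the kernel of their Gram matrix can only be spanned by $(1,\ldots,1)$. But by (W3) applied to $y$, the sum of the normals is nonzero. Since $\dim E_z\leq D$, the $D+1$ walls have no common point. Choose a minimal subfamily $H_1,\ldots,H_k$ with no common point. Then $k\geq3$.

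Each set $F_i=\bigcap_{j\neq i}H_j$ is nonempty and lies in a half-space $h_i'\in\{h_i,h_i^*\}$. Given three distinct indices, let $Y$ be the intersection of the other $k-3$ walls. The angle $\varphi=\angle_Y(h_i,h_j)$ is the same for all three pairs. If exactly one or two of the three $h_i'$ were equal to $h_i$, then their angles in $Y$ would be $\varphi,\pi-\varphi,\pi-\varphi$. This contradicts Lemma~\ref{lem:polygon}. So, after possibly exchanging $x$ and $y$, we have $F_i\subseteq h_i^*$ for all $i$.

Starting with $y_0=y$, we now construct points $y_j\in H_1\cap\cdots\cap H_j\cap h_{j+1}\cap\cdots\cap h_k$. The geodesic from $y_{j-1}$ to a point of $F_j$ crosses $H_j$ at an interior point $y_j$. This point lies in $H_1,\ldots,H_{j-1}$ by convexity, and in $h_{j+1},\ldots,h_k$ by (W3). Then $y_k$ lies in all the $k$ walls, which is a contradiction.
\end{proof}

\section{Parallel walls and a bound on the projection}
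\label{sec:bound}

The idea is to find a triangle of walls with base on $H$ and angle sum exactly $\pi$. The pencil at its apex will contain a wall parallel to $H$.

\begin{proof}[Proof of the Parallel Wall Theorem]
Suppose that no wall separates $x$ from $H$. Let $h$ be the half-space of $H$ containing $x$, and let $q$ be the CAT(0) projection of $x$ to $H$. Choose a cell containing $q$, and its vertex $y\in h^*$. Each wall of $\W(x,y)$ either separates $x$ from $q$ or meets that cell. The number of walls meeting a cell is bounded in terms of $D,M$. So it suffices to bound the number of walls separating $x$ from $q$. Suppose that this number is large in terms of $D,M$.

\smallskip
\emph{Step 1. Two walls in each pencil.}
A wall separating $x$ from $q$ meets $H$, since otherwise it would separate $x$ from $H$. Consider the pencil of this wall and $H$, and let $m$ be its size. Draw its planar picture at the projection $z$ of $q$ to the axis. Choose the coordinates so that $h=(0,\pi)$ and $q$ has argument $0$.

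The triangle $xqz$ has angle $\geq\pi/2$ at $q$, and hence angle $<\pi/2$ at $z$. By the choice of $z$, the direction of $\overline{zq}$ lies in the plane $\Pi$. Thus $x$ has argument $<\pi/2$. Since a wall of the pencil separates $x$ from $q$, the argument of $x$ lies in an interval $(\theta,\theta')$, where
$$\theta=j\pi/m,\qquad\theta'=\theta+\pi/m,\qquad0<\theta<\theta'<\pi.$$
Let $V,U$ be the walls of the pencil with half-spaces $v=(\theta-\pi,\theta)$ and $u=(\theta'-\pi,\theta')$. Then
\begin{gather*}
q\in v\cap u,\qquad x\in v^*\cap u,\qquad v\cap H=u\cap H,\\
\angle(h,v)=\theta,\qquad\angle(h,u)=\theta',\qquad\angle(u,v^*)=\pi/m.
\end{gather*}

\smallskip
\emph{Step 2. A chain of pencils.}
Each pencil has at most $M$ walls, and there are at most $M^2$ pairs $(m,j)$. By Lemma~\ref{lem:chain}, we find $M+1$ such pencils with the same $(m,j)$ and with pairwise disjoint walls $V_1,\ldots,V_{M+1}$. We number them in the order in which $\overline{xq}$ crosses them, and write $Z_i=H\cap V_i=H\cap U_i=V_i\cap U_i$.

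Let $i<k$. Then $V_k\subseteq v_i$ and $V_i\subseteq v_k^*$. Intersecting with $H$ gives $Z_k\subseteq u_i$ and $Z_i\subseteq u_k^*$. By Corollary~\ref{cor:parallel} applied to $u_i,u_k^*,h$, the walls $U_i$ and $U_k$ are disjoint. Thus $U_k\subseteq u_i$ and $U_i\subseteq u_k^*$.

The wall $V_i$ contains a point of $\overline{xq}$, which lies in $h\cap u_k$. It also contains $Z_i\subseteq H\cap u_k^*$. Hence $V_i$ meets $U_k$ at a point of $h$. Since $Z_i\cap Z_k=\emptyset$, the convex set $V_i\cap U_k$ misses $H$, and so it is contained in $h$. Put
$$\omega_{ik}=\angle(v_i,u_k^*),\qquad\delta_{ik}=\pi/m-\omega_{ik}.$$
Lemma~\ref{lem:polygon} applied to $h,v_i,u_k^*$ gives $\theta+(\pi-\theta')+\omega_{ik}\leq\pi$. Thus $0\leq\delta_{ik}<\pi/m$.

\smallskip
\emph{Step 3. One of the triangles has angle sum $\pi$.}
Let $i<l<k$. By the inclusions in Step 2, Lemma~\ref{lem:polygon} applies to $v_i,u_l,v_l^*,u_k^*$ in this cyclic order. It gives
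$$(\pi-\omega_{il})+\pi/m+(\pi-\omega_{lk})+\omega_{ik}\leq2\pi,$$
that is, $\delta_{il}+\delta_{lk}\leq\delta_{ik}$. Each $\omega_{ik}$ is a multiple of $\pi/m'$ for some $m'\leq M$. So each $\delta_{ik}$ is either $0$ or at least $\pi/(mM)$. Since
$$\delta_{1,2}+\cdots+\delta_{M,M+1}\leq\delta_{1,M+1}<\pi/m,$$
there is $i$ such that $\omega_{ik}=\pi/m$ for $k=i+1$.

\smallskip
\emph{Step 4. The parallel wall.}
Consider the pencil of $V_i$ and $U_k$. Since $\omega_{ik}=\pi/m$, we can choose the coordinates in its planar picture so that $v_i=(\theta-\pi,\theta)$ and $u_k=(\theta'-\pi,\theta')$. Its lines are equally spaced, and $\theta$ is a multiple of the angle $\pi/m$ between two of them. So the pencil contains a wall $H'$ with half-space $h'=(0,\pi)$.

We have $x\in v_i^*\cap u_k=(\theta,\theta')\subseteq h'$. The points of $H\cap V_i=Z_i$ lie in $V_i\cap u_k^*$, so they have argument $\theta+\pi$ and lie in $h'^*$. Moreover, $H'\cap V_i=V_i\cap U_k\subseteq h$, and
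$$\angle(h,v_i)+\angle(h'^*,v_i)=\theta+(\pi-\theta)=\pi.$$
By Corollary~\ref{cor:parallel}, the walls $H$ and $H'$ are disjoint. Hence $H\subseteq h'^*$, and $H'$ separates $x$ from $H$. This is a contradiction.
\end{proof}

From now on, a group $G$ acts geometrically on $X$.

\begin{prop}
\label{prop:bound}
There is a constant $C$ such that $d(x,p(x,o))\leq C$ for all $x,o\in X^0$.
\end{prop}

\begin{proof}
Fix $x$. By the Parallel Wall Theorem and local finiteness, only finitely many walls are not separated from $x$ by another wall. By Lemma~\ref{lem:boundary}(a,b), there are finitely many cone types at $x$. So $p(x,\cdot)$ takes finitely many values. Finally, $G$ has finitely many orbits of vertices.
\end{proof}

\section{Fellow traveller property}
\label{sec:fellow}

Moving the initial vertex of a normal path requires no hypothesis on the walls. The argument is that of \cite[Cor~5.2]{OP}.

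\begin{prop}
\label{prop:source}
For all $x,x',o\in X^0$ and $k\geq0$, we have $d(p^k(x,o),p^k(x',o))\leq C\,d(x,x')$.
\end{prop}

\begin{proof}
We can assume that $x'$ is a neighbour of $x$ in $[x,o]$. By Lemma~\ref{lem:source}, we have $x\preceq_x x'\preceq_x p(x,o)$. Applying that lemma inductively gives
$$p^k(x,o)\preceq_x p^k(x',o)\preceq_x p^{k+1}(x,o).$$
We conclude by Proposition~\ref{prop:bound}.
\end{proof}

To move the terminal vertex, we isolate what mirrors and right walls have in common.

\begin{defin}
A wall $H$ is \emph{balanced} if the following holds whenever $a,b,b',a'$ are consecutive vertices of a $2$-cell with $bb'$ dual to $H$, and $x$ is a vertex with gate $b$. If $T_x(b)$ contains a vertex with gate $a'$, then it contains a vertex with gate $a$.
\end{defin}

\begin{lemma}
\label{lem:balanced}
Mirrors and right walls are balanced.
\end{lemma}

\begin{proof}
Let $z\in T_x(b)$ have gate $a'$, and let $h$ be the half-space of $H$ containing $b$. Then $x\in h$ and $z\in h^*$.

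Suppose that $H$ is a mirror, fixed by an automorphism $r$. Then $r$ acts on the $2$-cell as a reflection, so $rz$ has gate $a$. Folding a geodesic edge-path from $x$ to $z$ along $H$ gives $d(x,rz)\leq d(x,z)-1$. Hence
$$d(b,rz)=d(b',z)=d(b,z)-1=d(b,x)+d(x,z)-1\geq d(b,x)+d(x,rz),$$
and so $rz\in T_x(b)$.

Suppose that $H$ is right. A $2$-cell with three consecutive vertices in $h$ does not meet $H$, since otherwise it would be a square with two vertices on each side. By Lemma~\ref{lem:least}, the set $h\cap X^0$ has a least element $g$ with respect to $\preceq_z$ (compare \cite{CGK}). Since $g\in[z,x]$, we have $g\in T_x(b)$. The vertices $z$ and $a$ are both separated from $b$ by the wall dual to $ab$, and hence so is $g\in[z,a]$. Since $g\in h$, its gate is $a$.
\end{proof}

For Davis complexes, the next lemma also follows from the theorem of \cite{PrY} that the gates of cone types form a Garside shadow.

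\begin{lemma}
\label{lem:target}
Let $yy'$ be an edge dual to a balanced wall $H$, with $y\in[x,y']$. Then $p(x,y)\preceq_x p(x,y')$.
\end{lemma}

\begin{proof}
We argue by induction on $d(x,y')$. Let $T=T_x(y')$. The assertion is clear if $p(x,y')=y'$ or $T_x(y)=T$. Otherwise, since $K_T$ is convex, $y'$ has a neighbour $y''\neq y$ in $[x,y']$ with $T_x(y'')=T$.

Let $P$ be the $2$-cell containing $y,y',y''$ given by Lemma~\ref{lem:cycle}, and let $b$ be the gate of $x$. Let $a,b,b',a'$ be the consecutive vertices of $P$ with $bb'$ dual to $H$. The edges $ab$ and $y'y''$ are dual to the same wall $J$, and $J\notin\partial T$ by Lemma~\ref{lem:boundary}(c). By Lemma~\ref{lem:middle}, the only wall of $\partial T$ that can meet $P$ is $H$. Hence $T_x(b')=T$.

We claim that $T_x(b)=T_x(y)$. The set $\W(x,y)$ consists of $\W(x,b)$ and the walls meeting $P$ other than $H$. So if the claim fails, then some vertex of $T_x(b)$ has gate distinct from $b,b'$. A geodesic edge-path from $x$ to this vertex lies in $T_x(b)$, and contains a vertex with gate $a$ or $a'$. Since $H$ is balanced, there is $z\in T_x(b)$ with gate $a$. Then $\W(x,z)\cap\W(x,y')=\{J\}$. Thus $z$ lies in $T_x(y'')$ but not in $T_x(y')$, a contradiction. This proves the claim.

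By the inductive hypothesis applied to $bb'$, we get $p(x,y)=p(x,b)\preceq_x p(x,b')=p(x,y')$.
\end{proof}

\begin{prop}
\label{prop:target}
Suppose that each wall of $X$ is balanced or Gromov hyperbolic. Then there is a constant $C'$ such that for each vertex $x$ and each edge $oo'$, normal paths from $x$ to $o$ and from $x$ to $o'$ are at Hausdorff distance $\leq C'$.
\end{prop}

\begin{proof}
Let $H$ be the wall dual to $oo'$. We can assume $o\in[x,o']$. Write $x_k=p^k(x,o)$ and $x_k'=p^k(x,o')$. As long as these sequences agree, the paths are $C$-close. So we can assume $x_1\neq x_1'$. Then $T_x(o)\neq T_x(o')$, and so $H\in\partial T_x(o')$ by Lemma~\ref{lem:boundary}(c). Consequently, $H$ separates $x$ from $x_1'$, and no wall separates $x$ from $H$.

Suppose first that $H$ is Gromov hyperbolic. A wall separating a vertex $y$ from $H$ separates $y$ from both $x$ and $o'$, so that $y\notin[x,o']$. By the Parallel Wall Theorem, both paths lie in the $Q$-neighbourhood of $H$. They are geodesics in the $1$-skeleton, which is quasi-isometric to $X$. Hence their projections to $H$ are uniform quasi-geodesics with close endpoints. Since $G$ has finitely many orbits of walls, the Morse lemma \cite[III.H.1.7]{BH} gives a uniform bound.

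Suppose now that $H$ is balanced. We show by induction that $x_k\preceq_x x_k'$. Indeed, Lemmas~\ref{lem:target} and~\ref{lem:source} give
$$x_{k+1}=p(x_k,o)\preceq_x p(x_k,o')\preceq_x p(x_k',o')=x_{k+1}'.$$
The vertex $w=x_1'$ lies on the other side of $H$, so $o'\in[w,o]$. The same argument, with the roles of $o$ and $o'$ exchanged, gives
$$x_{k+1}'=p^k(w,o')\preceq_w p^k(w,o).$$
We have $d(x,w)\leq C$, and so $d(p^k(w,o),x_k)\leq C^2$ by Proposition~\ref{prop:source}. Therefore
$$d(x,x_k')\leq d(x,x_{k+1}')\leq C+d(w,p^k(w,o))\leq2C+C^2+d(x,x_k).$$
Since $x_k\in[x,x_k']$, this means that $d(x_k,x_k')\leq2C+C^2$. Every vertex of the two paths is within distance $C$ of some $x_k$ or $x_k'$, respectively, which completes the proof.
\end{proof}

\section{Regularity}
\label{sec:regular}

\begin{lemma}
\label{lem:local}
Let $x_0,\ldots,x_n=o$ be vertices, and put $x_{n+1}=o$. Then $x_k=p^k(x_0,o)$ for all $k\leq n$ if and only if $p(x_k,x_{k+2})=x_{k+1}$ for all $k<n$.
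\end{lemma}

\begin{proof}
If $x_k=p^k(x_0,o)$ for all $k$, then $x_{k+2}\in[x_{k+1},o]$. By Lemma~\ref{lem:boundary}(c), the vertices $x_{k+2}$ and $o$ have the same cone type at $x_k$. Hence $p(x_k,x_{k+2})=x_{k+1}$.

Conversely, we show that $p(x_k,o)=x_{k+1}$ by descending induction on $k$. The case $k=n-1$ is given. For smaller $k$, the inductive hypothesis gives $T_{x_{k+1}}(x_{k+2})=T_{x_{k+1}}(o)$. This set contains $x_k$, since $x_{k+1}\in[x_k,x_{k+2}]$. Thus $x_{k+1}\in[x_k,o]$. By \eqref{eq:product}, we have $T_{x_k}(o)=T_{x_k}(x_{k+2})$, and so $p(x_k,o)=x_{k+1}$.
\end{proof}

We pass from paths to words by the method of \cite{Sw}. Let $F$ be a finite set of representatives of the $G$-orbits of vertices, and fix $o\in F$. Let $S$ be the set of $s\in G$ such that some vertex of $sF$ is equal or adjacent to a vertex of $F$. This set is finite and symmetric.

Let $\mathcal L$ consist of the words $v=s_1\cdots s_{n+1}$ over $S$ for which there is a normal path $y_n,\ldots,y_1,y_0=o$ satisfying
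$$y_i\in v(i)F\quad\text{for }1\leq i\leq n,\qquad y_n=v(n+1)\,o.$$
For each $g\in G$, there are finitely many normal paths from $go$ to $o$, and at least one. Each gives a finite nonempty set of such words representing $g$. So $S$ generates $G$, and $\mathcal L$ satisfies condition (i).

\begin{prop}
\label{prop:regular}
The language $\mathcal L$ is regular.
\end{prop}

\begin{proof}
We describe a nondeterministic finite state automaton. While reading $v$, it guesses the edge-path $y_0,y_1,\ldots$ with $y_i\in v(i)F$, together with a set of marked vertices that includes $y_0$. Its state after $i$ letters is the $v(i)^{-1}$-translate of the marked subpath formed by the last $\min(i,2C)$ edges, together with the number $\min(i,2C+1)$. Since $X$ is locally finite, there are finitely many states.

The automaton checks that the subpaths between consecutive marks are geodesics of length $\leq C$. At each new mark $x$, preceded by the marks $x'$ and then $x''$ in the direction of $y_0$, it checks that $p(x,x'')=x'$. Here $x''=x'$ if $x'=y_0$. These conditions are $G$-invariant, so they can be read from the state and the next letter.

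On reading a letter $s_{n+1}$, the automaton may instead move to its accept state, which has no outgoing edges. It may do so if $y_n$ is marked and $v(n)^{-1}y_n=s_{n+1}o$. By Lemma~\ref{lem:local} and Proposition~\ref{prop:bound}, it accepts exactly the words of $\mathcal L$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
It remains to verify conditions (ii) and (iii). Consider two geodesic edge-paths $\gamma,\gamma'$, parametrised by length and constant after their ends. Suppose that they are at Hausdorff distance $\leq K$, and that their corresponding endpoints are at distance $\leq r$. If $i,j$ are at most the respective lengths and $d(\gamma(i),\gamma'(j))\leq K$, then $|i-j|\leq K+r$. It follows that $d(\gamma(i),\gamma'(i))\leq2K+r$ for all $i$.

The orbit map $g\mapsto go$ is a quasi-isometry, and $v(i)o$ is uniformly close to the $i$th vertex of the path $y_0,y_1,\ldots$ associated with $v\in\mathcal L$. So it suffices to bound the Hausdorff distances between the relevant normal paths. Let $r=\max_{s\in S}d(o,so)$.

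Words representing $g$ and $gs$ give normal paths to $o$ from the vertices $go$ and $gso$, which are at distance $\leq r$. By Propositions~\ref{prop:bound} and~\ref{prop:source}, these paths are at Hausdorff distance $\leq C(r+1)$. This proves (ii), and so $G$ is automatic.

Now suppose that each wall is a mirror, is right, or is Gromov hyperbolic. By Lemma~\ref{lem:balanced}, Proposition~\ref{prop:target} applies. Let $v,v'\in\mathcal L$ represent $g,sg$. The $s$-translate of the path of $v$ is a normal path from $sgo$ to $so$, and the path of $v'$ is a normal path from $sgo$ to $o$. Applying Proposition~\ref{prop:target} along an edge-path from $so$ to $o$, we see that they are at Hausdorff distance $\leq rC'+C$. This proves (iii), and so $G$ is biautomatic.
\end{proof}

\end{document}
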